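\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb,latexsym,amsmath,amsthm}

\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{quesB}{Question B}

\numberwithin{equation}{section}

\begin{document}

\title{On the failure of De Giorgi's conjecture in the plane for cooperative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded entire solutions of
$$ L_i u_i = H_i(u_1,\cdots,u_m) \quad \text{in} \ \ \RR^n $$
whose components all increase in one direction. Each $L_i$ is either $-\Delta$ or a nonlocal operator with an even jump kernel of finite range. If the system is cooperative and the Jacobian matrix of $H$ is symmetric, such solutions are known to be one-dimensional for $n=2$. We prove that this is false without the symmetry, in every dimension $n\ge2$ and already for two equations. More precisely, we construct a smooth cooperative system
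$$ L_1u_1=A_1(u_1)+B_1(u_1)u_2, \qquad L_2u_2=A_2(u_2)+B_2(u_2)u_1 \quad \text{in} \ \ \RR^2 $$
with a monotone solution that joins two constant equilibria and has V-shaped level sets. Thus the conclusion fails even under the limit hypothesis of Savin's theorem. In a second example, the off-diagonal entries of the Jacobian are uniformly positive along the solution, and all ratios $\partial_jH_i/\partial_iH_j$ there are as close to one as we wish.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{secint}

Cooperative systems are the elliptic systems that obey the comparison principle, and for this reason many symmetry theorems for a single equation remain true for them. Radial symmetry by moving planes \cite{troy} and, under convexity assumptions, axial symmetry of solutions with low Morse index \cite{dp} are two examples in which no variational structure is required. This article concerns one-dimensional symmetry for the system
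\begin{equation}\label{main}
L_iu_i=H_i(u) \quad\text{in}\ \ \RR^n, \qquad 1\le i\le m,
\end{equation}
where $u=(u_i)_{i=1}^m$ is bounded and $H=(H_i)_{i=1}^m$ is smooth. The main case is $L_i=-\Delta$. More generally, we call an operator $L$ \emph{admissible} if either $L=-\tr(\mathbb A D^2)$ for a constant positive definite matrix $\mathbb A$, or
\begin{equation}\label{jump}
Lw(X)=\frac12\int_{\RR^n}\left[2w(X)-w(X+h)-w(X-h)\right]J(h)\,dh
\end{equation}
for an even measurable kernel $J$ of finite range which satisfies, for some $0<\alpha<2$ and $\Lambda\ge1$,
\begin{equation}\label{kernel}
\Lambda^{-1}|h|^{-n-\alpha}\mathbf 1_{\{|h|\le 1/\Lambda\}}\le J(h)\le \Lambda |h|^{-n-\alpha}\mathbf 1_{\{|h|\le \Lambda\}} .
\end{equation}
A function on $\RR^n$ is \emph{one-dimensional} if it depends only on $\nu\cdot X$ for some vector $\nu$.

\subsection{A single equation: $m=1$}
The subject goes back to a question of De Giorgi \cite{dg}.

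\begin{conjA}
If $n\le 8$, every bounded solution of $-\Delta u=u-u^3$ in $\RR^n$ with $\partial_{x_n}u>0$ is one-dimensional.
\end{conjA}

This was proved by Ghoussoub and Gui \cite{gg} for $n=2$ and by Ambrosio and Cabr\'e \cite{ac} for $n=3$. In these dimensions the cubic can be replaced by an arbitrary smooth nonlinearity, see \cite{gg,aac}. Savin \cite{sav} treated $n\le8$ when $u\to\pm1$ pointwise as $x_n\to\pm\infty$, and del Pino, Kowalczyk and Wei \cite{dkw} found counterexamples for $n\ge9$. The limit hypothesis was recently removed for $n=4$ in the preprints \cite{cffs,llw}, and a proof for $n=8$ is announced in \cite{oa}.

The planar theorem has proved to be very robust. It holds for nonlocal equations with kernels of finite range, by the work of Hamel, Ros-Oton, Sire and Valdinoci \cite{hrsv} and of Fazly and Gui \cite{fgui}. It also holds for a class of fully nonlinear equations with no energy, by the work of De Silva and Savin \cite{ds}.

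\subsection{Coupled equations: $m\ge2$}
We use the following terminology.

\begin{dfn}
System \eqref{main} is cooperative if $\partial_jH_i\ge0$ on $\RR^m$ for all $i\ne j$. It is symmetric if $\partial_jH_i=\partial_iH_j$ for all $i,j$, that is, if $H$ is a gradient.
\end{dfn}

\begin{dfn}\label{mono}
A solution $u$ of \eqref{main} is monotone if $\partial_{x_n}u_i>0$ in $\RR^n$ for all $i$, and $\partial_jH_i(u)>0$ in $\RR^n$ for all $i\neq j$.
\end{dfn}

A monotone solution is $H$-monotone and pointwise stable in the terminology of Fazly and Ghoussoub \cite{fg}. Without an assumption of this kind even gradient systems have two-dimensional layer solutions in the plane, as Alama, Bronsard and Gui \cite{abg} showed.

For symmetric systems with $L_i=-\Delta$, bounded monotone solutions are one-dimensional when $n\le3$, whatever the nonlinearity \cite{fg}. This was extended to quasilinear symmetric systems by Fazly \cite{f} and, for $n=2$, to symmetric systems with kernels \eqref{kernel} by Fazly and Gui \cite{fgui}. The proofs rest on a Poincar\'e inequality of Sternberg--Zumbrun type \cite{sz}, or on a Liouville theorem in the spirit of \cite{bcn} for the quotients $\sigma_i=\partial_{x_1}u_i/\phi_i$, where $\phi_i=\partial_{x_n}u_i$. For the Laplacian these quotients satisfy
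\begin{equation}\label{quot}
\div(\phi_i^2\nabla\sigma_i)=\sum_{j\ne i}\partial_jH_i(u)\,\phi_i\phi_j\,(\sigma_i-\sigma_j).
\end{equation}
When one multiplies by $\sigma_i$ and sums over $i$, symmetry turns the right-hand side into a sum of squares. It is remarked in \cite{f,fgui} that symmetry appears to be indispensable, but we know of no earlier example showing this. Since the comparison principle does not need symmetry, one is led to the following question.

\begin{quesB}
Are bounded monotone solutions of a smooth cooperative system one-dimensional, at least in the plane, and at least when they have constant limits as $x_n\to\pm\infty$?
\end{quesB}

Our main theorem gives a negative answer, in the lowest possible dimension and with the least possible number of equations.

\begin{thm}\label{thmV}
Let $n\ge2$ and let $L_1,L_2$ be admissible. There are functions $A_i,B_i\in C^\infty(\RR)$, with $B_i\ge0$ on $\RR$ and $B_i>0$ on $(-\infty,1)$, such that the cooperative system
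\begin{equation}\label{two}
L_1u_1=A_1(u_1)+B_1(u_1)u_2,\qquad L_2u_2=A_2(u_2)+B_2(u_2)u_1 \quad\text{in}\ \ \RR^n
\end{equation}
has a smooth solution $u:\RR^n\to(0,1)^2$, with bounded derivatives of all orders, for which the following hold for $i=1,2$.
\begin{enumerate}
\item[(i)] $\partial_{x_n}u_i>0$ in $\RR^n$.
\item[(ii)] For every $x'\in\RR^{n-1}$, $u_i(x',x_n)$ tends to $0$ as $x_n\to-\infty$ and to $1$ as $x_n\to+\infty$.
\item[(iii)] $u_i$ is not one-dimensional.
\end{enumerate}
For $n=2$, each level set of $u_i$ lies within a bounded distance of the union of two non-collinear rays from the origin.
\end{thm}

\begin{cor}\label{cor}
Let $n=2$ and $L_i=-\Delta$. Then bounded monotone solutions are one-dimensional for all smooth cooperative systems of $m$ equations if and only if $m=1$.
\end{cor}

In Theorem \ref{thmV} the equilibrium $(0,0)$ is linearly stable, while the Jacobian of $H$ vanishes at $(1,1)$. The system is also far from symmetric. The second theorem shows that the planar results of \cite{fg,fgui} fail as well when the coupling along the solution is uniformly positive and the asymmetry is arbitrarily small.

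\begin{thm}\label{thmS}
Let $n\ge2$, let $L$ be admissible and let $\lambda>1$. For every sufficiently large $m$ there is $H\in C^\infty(\RR^m;\RR^m)$ such that \eqref{main}, with $L_i=L$, has a smooth bounded monotone solution $u$, with bounded derivatives, none of whose components is one-dimensional. Moreover,
\begin{equation}\label{near}
0<\partial_jH_i<\lambda\,\partial_iH_j \quad\text{for all}\ \ i\ne j
\end{equation}
in a neighbourhood of the closure of $u(\RR^n)$.
\end{thm}

Both constructions exploit \eqref{quot}. This equation says that $\sigma$ is harmonic for a process which diffuses with drift $2\nabla\log\phi_i$ and changes its label $i$ at rates determined by $\partial_jH_i$. For a symmetric system the process is reversible. For a general one it can switch label whenever the drift points the wrong way, and so travel steadily in one direction. This is the ratchet effect known from models of molecular motors, see \cite{chk,ps}.

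In Theorem \ref{thmV} we realize the ratchet by two bounded increasing profiles such that, at every point, at least one of them is convex. Where a profile is concave, its equation is strongly coupled to the other component. The maximum of two planar fronts can then be rounded off to a supersolution. Barriers of this shape were used for V-shaped travelling waves of scalar equations by Ninomiya and Taniguchi \cite{nt}, see also Hamel, Monneau and Roquejoffre \cite{hmr}. There the drift comes from the nonzero speed of the wave, whereas our solution is stationary.

The rest of the article has three parts. Section \ref{secop} collects the facts about admissible operators that let us treat them together. Section \ref{secV} contains the proofs of Theorem \ref{thmV} and Corollary \ref{cor}, and Section \ref{secS} that of Theorem \ref{thmS}.

\section{Scaling and regularity for admissible operators}\label{secop}

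On functions of $(x_1,x_n)$ alone, an admissible operator in $\RR^n$ acts as an admissible operator in $\RR^2$. Indeed, integrating \eqref{kernel} over the other $n-2$ variables gives \eqref{kernel} in the plane, with a larger $\Lambda$. It is therefore enough to prove both theorems for $n=2$, and from now on $X=(x,y)\in\RR^2$. Admissibility is also preserved by linear changes of variables and by multiplication by positive constants. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives.

For an operator \eqref{jump} and $\eps>0$, put
$$ L^\eps w(X)=\frac1{2\eps^2}\int_{\RR^2}\left[2w(X)-w(X+\eps h)-w(X-\eps h)\right]J(h)\,dh,\qquad \mathbb A=\frac12\int_{\RR^2}h\otimes h\,J(h)\,dh. $$
The matrix $\mathbb A$ is positive definite and $L^\eps$ is admissible. For $L=-\tr(\mathbb AD^2)$ put $L^\eps=L$.

\begin{lemma}\label{lemscale}
If $L_i^\eps u_i=H_i(u)$ for all $i$, then $u(\eps\,\cdot)$ solves \eqref{main} with nonlinearity $\eps^2H$. Moreover, for admissible $L$, small $\eps$ and $w\in C_b^\infty$,
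\begin{equation}\label{taylor}
\left|L^\eps w(X)+\tr(\mathbb AD^2w(X))\right|\le C\eps^2\sup_{|Y-X|\le1}|D^4w(Y)|,
\end{equation}
where $C$ depends only on $L$.
\end{lemma}

\begin{proof}
The first claim follows from $L[w(\eps\,\cdot)]=\eps^2(L^\eps w)(\eps\,\cdot)$. The second is Taylor's formula, since the odd terms cancel and $J$ has compact support.
\end{proof}

\begin{lemma}\label{lemres}
Let $L$ be admissible and $M>0$.
\begin{enumerate}
\item[(i)] The inverse of $L+M$ on $C_b^\infty$ is convolution with a function $G\ge0$ of integral $1/M$, and $\|G(\cdot+h)-G\|_{L^1}\le C|h|^\gamma$ for some $\gamma\in(0,1)$.
\item[(ii)] If $0\le\phi\in C_b^\infty$ and $(L+M)\phi\ge0$, then $\phi>0$ everywhere or $\phi\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are classical for differential operators, so let $L$ be given by \eqref{jump}. The semigroup $e^{-tL}$ is convolution with probability measures $p_t$, and $G=\int_0^\infty e^{-Mt}p_t\,dt$. By \eqref{kernel}, $L$ is the sum of three commuting operators: a positive multiple of $(-\Delta)^{\alpha/2}$, an operator \eqref{jump} with a nonnegative kernel, and convolution with a finite signed measure. Hence, for $t\le1$, $p_t$ is the convolution of the $\alpha$-stable density with a measure of uniformly bounded total variation. This gives $\|\nabla p_t\|_{L^1}\le Ct^{-1/\alpha}$ for $t\le 1$, and the left-hand side is nonincreasing in $t$. Interpolating with $\|p_t\|_{L^1}=1$, we get
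$$\|p_t(\cdot+h)-p_t\|_{L^1}\le C|h|^{\alpha/4}(1+t^{-1/4}),$$
and (i) follows. For (ii), if $\phi(X)=0$ then $L\phi(X)\ge0$, which forces $\phi=0$ on the ball of radius $1/\Lambda$ about $X$. So the zero set of $\phi$ is open and closed.
\end{proof}

\section{A V-shaped layer solution for two equations}\label{secV}

We first choose coordinates. Let $\mathbb A_1,\mathbb A_2$ be the matrices associated with $L_1,L_2$. A linear change of variables makes both of them diagonal. It takes the original vertical direction to a vector $e=(e_x,e_y)\neq0$. After exchanging, reflecting and rescaling the axes we may assume that
\begin{equation}\label{dir}
e_y>|e_x|.
\end{equation}
Dividing $L_i$ by $\tr\mathbb A_i$, we may also assume that $\mathbb A_i=\mathrm{diag}(a_i,1-a_i)$ with $0<a_i<1$. Set
$$ \Delta_i=a_i\partial_x^2+(1-a_i)\partial_y^2,\qquad |\nabla w|_i^2=a_iw_x^2+(1-a_i)w_y^2, $$
so that $|\nabla(y\pm x)|_i=1$. We have to find a solution that increases from $(0,0)$ to $(1,1)$ in the direction $e$. Throughout this section $\{i,j\}=\{1,2\}$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

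Fix a smooth function $r:\RR\to[3,\infty)$ with $0\le r'\le1$, $r(z)=3$ for $z\le2$ and $r(z)=z$ for $z\ge4$. Define
$$ \ell=\log r,\qquad s=\ell^4,\qquad s_i=s+\frac i2 . $$
Then $\ell\ge1$ and $|s^{(k)}|\le C_k\ell^3r^{-k}$ for $k\ge1$. We denote by $\|t\|$ the distance from $t\in\RR$ to the nearest integer.

\subsection{Phase functions}
We begin by rounding off the corner of $y+|x|$. Let $c_0=\frac16\min\{a_1,a_2\}$ and $\omega(y)=c_0r(y)$.

\begin{lemma}\label{lemZ}
There is $Z\in C^\infty(\RR^2)$ with
\begin{equation}\label{Zbound}
y+|x|\le Z\le y+|x|+\omega(y)
\end{equation}
such that $q_i:=1-|\nabla Z|_i^2\in[0,1]$ and, with $r$ and $\ell$ evaluated at $Z$,
\begin{equation}\label{Zest}
|\Delta_iZ|\le C\frac{\ell^2}{r}\left(q_i+r^{-2}\right),\qquad |D^kZ|\le C_kr^{1-k}\quad\text{for}\ \ k\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the smooth even convex function given by
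$$ \mu(t)=|t|\ \ \text{for}\ |t|\ge1,\qquad \mu'(t)=\tanh\xi,\ \ \ \xi=\frac{t}{1-t^2},\ \ \text{for}\ |t|<1. $$
Put $Z=y+\omega(y)\mu(t)$ with $t=x/\omega(y)$. Since $|t|\le\mu\le1$ on $[-1,1]$, we have \eqref{Zbound}. Where $|t|\ge1$ we have $Z=y+|x|$, and all claims are trivial. So let $|t|<1$. Then $y\le Z\le y+\omega(y)$, whence $r(y)\le r(Z)\le2r(y)$. For $y\ge4$ the function $Z$ is homogeneous of degree one, and for $y\le4$ its derivatives are bounded. This gives the bound on $D^kZ$.

Let $d=1-|\mu'(t)|$ and $d_0=\mu(t)-t\mu'(t)$. Then
$$ 0\le d_0=\int_{|t|}^1\zeta\mu''(\zeta)\,d\zeta\le\int_{|t|}^1\mu''(\zeta)\,d\zeta=d\le1, $$
and
$$ Z_x=\mu',\qquad Z_y=1+\omega'd_0,\qquad Z_{xx}=\frac{\mu''}{\omega},\qquad Z_{yy}=\omega''d_0+\frac{(\omega' t)^2\mu''}{\omega}. $$
We have $Z_x^2\le1-d$ and $Z_y^2\le1+3c_0d$, so $q_i\ge(a_i-3c_0)d\ge3c_0d$. Since $\omega''$ has compact support, $|\Delta_iZ|\le C(d+\mu'')/r$.

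It remains to bound $\mu''$. From $d\xi/dt\le1+4\xi^2$ we get
$$ \mu''\le2d(1+4\xi^2),\qquad d\le2e^{-2|\xi|}. $$
If $|\xi|\le\ell$, then $\mu''\le10\ell^2d$. The function $(1+4\xi^2)e^{-2\xi}$ is nonincreasing, so if $|\xi|>\ell$, then $\mu''\le20\ell^2e^{-2\ell}=20\ell^2r^{-2}$. This proves \eqref{Zest}.
\end{proof}

The two components of our barriers will have slightly different phases. Define
$$ \delta_i=-c_1r^{-2/3}\cos(2\pi s_i),\qquad \eta_i(z)=\int_z^\infty r^{-3/2}(\zeta)\,d\zeta+\delta_i(z), $$
and note that $\delta_j=-\delta_i$. Since $|\delta_i'|\le Cc_1\ell^3r^{-5/3}$, we can fix $c_1>0$ so small that $|\delta_i'|\le\frac12r^{-3/2}$. Then
\begin{equation}\label{eta}
\frac12r^{-3/2}\le-\eta_i'\le\frac32r^{-3/2}<\frac13,\qquad |\eta_i^{(k)}|\le C_kr^{-1/2-k}\quad\text{for}\ \ k\ge1.
\end{equation}
In particular $\eta_i$ is positive and decreases to $0$ at $+\infty$. We consider three choices of a function $z$ on $\RR^2$ and a sign $\tau$, namely
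\begin{equation}\label{three}
(z,\tau)=(Z,1),\qquad (z,\tau)=(y+x,-1),\qquad (z,\tau)=(y-x,-1).
\end{equation}
For each of them we set
$$ P_i=z+\tau\eta_i(z),\qquad Q_i=\tau\left(1-|\nabla P_i|_i^2\right). $$
The first choice will give a supersolution, and the other two will give subsolutions.

\begin{lemma}\label{lemP}
There are constants $N,z_0>0$ such that the following hold for all choices \eqref{three}, with $r$ and $\ell$ evaluated at $P_i$.
\begin{enumerate}
\item[(i)] $cr^{-3/2}\le Q_i\le1$ and $|\Delta_iP_i|\le N\ell^2r^{-1}Q_i$.
\item[(ii)] $|P_i-P_j|\le Cr^{-2/3}$, and $|D^kP_i|\le C_kr^{1-k}$ for $k\ge1$.
\item[(iii)] If $P_i\ge z_0$ and $\|s_i(P_i)\|\ge\frac13$, then $\tau(P_i-P_j)\ge cr^{-2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\ge0$ we have $|P_i-z|\le\eta_i(0)$, and for $z\le0$ we have $P_i\le\eta_i(0)$. Hence $r(P_i)\asymp r(z)$ and $\ell(P_i)\asymp\ell(z)$, and we may prove the estimates with $r,\ell$ evaluated at $z$.

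If $\tau=1$, then by \eqref{eta}
$$ 1\ge Q_i=1-(1-|\eta_i'|)^2(1-q_i)\ge\max\{q_i,|\eta_i'|\}\ge\frac14\left(q_i+r^{-3/2}\right). $$
Also $\Delta_iP_i=(1+\eta_i')\Delta_iZ+\eta_i''|\nabla Z|_i^2$. So (i) follows from \eqref{Zest} and $|\eta_i''|\le Cr^{-5/2}$. If $\tau=-1$, then $Q_i=(1+|\eta_i'|)^2-1\in[r^{-3/2},1]$ and $\Delta_iP_i=-\eta_i''$, and (i) follows again.

The derivative bounds in (ii) follow from \eqref{Zest}, \eqref{eta} and the chain rule. The first bound in (ii) follows from
\begin{equation}\label{diff}
\tau(P_i-P_j)=2\delta_i(z)=-2c_1r(z)^{-2/3}\cos(2\pi s_i(z)).
\end{equation}
Finally, $s(P_i)-s(z)\to0$ as $P_i\to+\infty$. We fix $z_0$ so that $|s(P_i)-s(z)|\le\frac1{30}$ whenever $P_i\ge z_0$. Under the assumptions of (iii) we then have $\|s_i(z)\|\ge\frac3{10}$, so $\cos(2\pi s_i(z))\le-\frac14$, and \eqref{diff} gives the claim.
\end{proof}

\subsection{The profiles and the nonlinearity}
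Fix a smooth $1$-periodic function $p$ with $p'(t)=2$ for $\|t\|\le\frac38$. For $z\ge4$ let
$$ \gamma_i=s's^{-2}e^{p(s_i)}. $$
This function is positive and integrable at $+\infty$. Since $s'=4\ell^3/z$ and $s''/(s')^2=O(\ell^{-3})$,
$$ \frac{\gamma_i'}{\gamma_i}=\frac{4\ell^3}{z}\left(p'(s_i)+o(1)\right)\quad\text{as}\ \ z\to+\infty. $$
So we can fix $z_*\ge\max\{z_0,4\}$ such that $\gamma_i'/\gamma_i\ge(N+1)\ell^2/r$ whenever $z\ge z_*$ and $\|s_i(z)\|\le\frac38$. Let $\vartheta:\RR\to[0,1]$ be smooth, equal to $0$ for $z\le z_*+1$ and equal to $1$ for $z\ge z_*+2$. Set
$$ b_i=(1-\vartheta)(N+1)\frac{\ell^2}{r}+\vartheta\frac{\gamma_i'}{\gamma_i},\qquad S_i=\left\{z\ge z_*+1:\ \|s_i(z)\|\ge\tfrac38\right\}. $$
Then
\begin{equation}\label{b}
b_i\ge(N+1)\frac{\ell^2}{r}\ \ \text{outside}\ S_i,\qquad |b_i^{(k)}|\le C_k\Big(\frac{\ell^3}{r}\Big)^{k+1}\ \ \text{on}\ \RR\ \text{for}\ k\ge0.
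\end{equation}
For $z\le2$, $b_i$ equals the constant $\beta=\frac13(N+1)\log^23$. Thus $\exp\int_0^z b_i$ is a multiple of $e^{\beta z}$ for $z\le2$ and a multiple of $\gamma_i$ for $z\ge z_*+2$. In particular it is integrable on $\RR$. Hence there is an increasing diffeomorphism
$$ g_i:\RR\to(0,1)\quad\text{with}\quad g_i''=b_ig_i' . $$
By \eqref{b} and the behaviour at $\pm\infty$,
\begin{equation}\label{g}
g_1'\asymp g_2',\qquad |g_i^{(k+1)}|\le C_k\Big(\frac{\ell^3}{r}\Big)^kg_i'\quad\text{on}\ \ \RR.
\end{equation}
Since $b_i$ is bounded, $g_i'$ changes by a bounded factor on intervals of bounded length.

Next we define the coupling. Let $\chi:\RR\to[0,1]$ be smooth and $1$-periodic, with $\chi(t)=0$ for $\|t\|\le\frac13$ and $\chi(t)=1$ for $\|t\|\ge\frac38$. For a constant $K\ge1$ to be chosen below, let
\begin{equation}\label{kappa}
\kappa_i(z)=K^{-1}r(z)^{-2}+K\,r(z)^{-1/4}\,\vartheta(z+1)\,\chi(s_i(z)).
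\end{equation}
For $0<u_i<1$ and $u_j\in\RR$ we define
\begin{equation}\label{H}
H_i(u)=-g_i''(z)+\kappa_i(z)\left[u_j-g_j(z)\right],\qquad\text{where}\ \ z=g_i^{-1}(u_i).
\end{equation}
Thus $H_i=A_i(u_i)+B_i(u_i)u_j$, with $A_i=-(g_i''+\kappa_ig_j)\circ g_i^{-1}$ and $B_i=\kappa_i\circ g_i^{-1}$.

\begin{lemma}\label{lemH}
The functions $A_i,B_i$ extend smoothly to $\RR$ in such a way that $A_i(0)=0$, $B_i>0$ on $(-\infty,1)$, and $A_i=B_i=0$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
For $z\le2$, both profiles are multiples of $e^{\beta z}$ and $\kappa_i$ is constant. So near $0$ the function $A_i$ is linear and $B_i$ is a positive constant. We extend them to $(-\infty,0]$ by the same formulas.

To treat the endpoint $1$, let $\mathcal S^\nu$ be the class of smooth functions $f$, defined for large $z$, such that for every $k\ge0$ there is $C_k$ with
$$ |f^{(k)}(z)|\le C_kz^{-\nu-k}(\log z)^{C_k}. $$
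For large $z$, $1/g_i'$ is a multiple of $z(\log z)^5e^{-p(s_i)}$, which belongs to $\mathcal S^{-1}$. Therefore the operator $\frac{d}{du_i}=\frac1{g_i'}\frac d{dz}$ maps each $\mathcal S^\nu$ into itself. Now $g_j\in\mathcal S^0$, $g_i''\in\mathcal S^2$ and $\kappa_i\in\mathcal S^{1/4}$. Hence $A_i\circ g_i$ and $B_i\circ g_i$ belong to $\mathcal S^{1/4}$. It follows that $A_i$, $B_i$ and all their derivatives tend to zero as $u_i\to1$, so the extension by zero is smooth.
\end{proof}

In particular $(0,0)$ and $(1,1)$ are zeros of $H$. By \eqref{H}, the Jacobian at $(0,0)$ has the positive eigenvector $(g_1(0),g_2(0))$ with eigenvalue $-\beta^2$, so this equilibrium is linearly stable.

\subsection{Barriers and the proof of Theorem \ref{thmV}}

\begin{prop}\label{propbar}
One can choose $K$ large and $\eps$ small so that, for each of the choices \eqref{three}, the functions $w_i=g_i(P_i)\in C_b^\infty$ satisfy
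\begin{equation}\label{bar}
\tau\left[L_i^\eps w_i-H_i(w)\right]\ge0\quad\text{in}\ \ \RR^2,\qquad i=1,2.
\end{equation}
\end{prop}

\begin{proof}
Functions of one variable are evaluated at $P_i$ unless stated otherwise. The constants $c,C$ do not depend on $K$ or $\eps$.

\medskip
\noindent{\bf Step 1}: We treat the differential operators $-\Delta_i$. We have $\Delta_iw_i=g_i''|\nabla P_i|_i^2+g_i'\Delta_iP_i$, so \eqref{H} gives
\begin{equation}\label{E}
E_i:=\frac{\tau\left[-\Delta_iw_i-H_i(w)\right]}{g_i'}=b_iQ_i-\tau\Delta_iP_i+\kappa_i\,\tau\,\frac{g_j(P_i)-g_j(P_j)}{g_i'(P_i)}.
\end{equation}
The difference $P_i-P_j$ is bounded. By \eqref{g} and the mean value theorem, the last term of \eqref{E} equals $\rho\,\kappa_i\,\tau(P_i-P_j)$ for some function $\rho\asymp1$.

We split $\kappa_i$ as in \eqref{kappa}. By Lemma \ref{lemP}(ii), the first summand contributes at least $-CK^{-1}r^{-8/3}$. The second summand vanishes unless $P_i\ge z_*$ and $\|s_i(P_i)\|\ge\frac13$. By Lemma \ref{lemP}(iii), its contribution is therefore always nonnegative, and it is at least $cKr^{-11/12}$ if $P_i\in S_i$.

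If $P_i\notin S_i$, then \eqref{b} and Lemma \ref{lemP}(i) give
$$ E_i\ge\frac{\ell^2}{r}Q_i-CK^{-1}r^{-8/3}\ge cr^{-5/2}-CK^{-1}r^{-8/3}. $$
If $P_i\in S_i$, they give
$$ E_i\ge cKr^{-11/12}-C\ell^3r^{-1}-CK^{-1}r^{-8/3}. $$
Since $\frac83>\frac52$ and $\frac{11}{12}<1$, we can fix $K$ so large that in both cases
\begin{equation}\label{margin}
E_i\ge cr^{-5/2}.
\end{equation}

\medskip
\noindent{\bf Step 2}: We pass to $L_i^\eps$. By \eqref{g}, Lemma \ref{lemP}(ii) and the chain rule, $w_i\in C_b^\infty$ and
$$ |D^4w_i|\le Cg_i'\,\ell^9r^{-3}\le Cg_i'\,r^{-5/2}. $$
The right-hand side changes by a bounded factor on unit balls, because $P_i$ is Lipschitz. By \eqref{taylor} and \eqref{margin},
$$ \tau\left[L_i^\eps w_i-H_i(w)\right]\ge(c-C\eps^2)\,g_i'\,r^{-5/2}, $$
which is positive for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmV}]
Fix $K$ and $\eps$ as in Proposition \ref{propbar}. Let $\overline w$, $w^+$, $w^-$ be the barriers given by the three choices \eqref{three}, and let $\underline w=\max\{w^+,w^-\}$. Maxima and inequalities of vectors are taken componentwise. Since $\eta_i>0$ and $Z\ge y+|x|$,
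\begin{equation}\label{order}
0<\underline w_i=g_i\big(y+|x|-\eta_i(y+|x|)\big)\le g_i\big(Z+\eta_i(Z)\big)=\overline w_i<1.
\end{equation}

\medskip
\noindent{\bf Step 1}: Existence, by monotone iteration \cite{sat}. Choose $M>0$ with $\partial_iH_i\ge-M$ on $[0,1]^2$, and let $G_i$ be the kernel of $(L_i^\eps+M)^{-1}$ from Lemma \ref{lemres}. For measurable $v:\RR^2\to[0,1]^2$ define
$$ (\mathcal Tv)_i=G_i*\left[H_i(v)+Mv_i\right]. $$
The map $\mathcal T$ preserves order, commutes with translations and fixes the constants $(0,0)$ and $(1,1)$. By \eqref{bar}, $\mathcal T\overline w\le\overline w$ and $\mathcal Tw^\pm\ge w^\pm$, hence $\mathcal T\underline w\ge\underline w$. So the iterates $\mathcal T^k\underline w$ increase to a fixed point $u$ of $\mathcal T$ with
\begin{equation}\label{trap}
\underline w\le u\le\overline w.
\end{equation}
By Lemma \ref{lemres}(i), convolution with $G_i$ gains a fixed positive number of derivatives in the H\"older--Zygmund scale. As $H$ is smooth, repeated use of $u=\mathcal Tu$ shows that $u_i\in C_b^\infty$. Thus $L_i^\eps u_i=H_i(u)$ in the classical sense.

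\medskip
\noindent{\bf Step 2}: Limits and monotonicity. Consider a line $X+te$. As $t\to+\infty$ we have $y\to+\infty$, so $\underline w_i\to1$. As $t\to-\infty$, \eqref{dir} and \eqref{Zbound} give $Z\to-\infty$. Then $Z+\eta_i(Z)\to-\infty$ by \eqref{eta}, so $\overline w_i\to0$. In view of \eqref{trap}, this proves (ii).

By \eqref{dir}, $\underline w$ is nondecreasing in the direction $e$. The same is then true of all its iterates, and of $u$. So $\phi_i=\partial_eu_i\ge0$, and
$$ (L_i^\eps+M)\phi_i=(\partial_iH_i(u)+M)\phi_i+B_i(u_i)\phi_j\ge0. $$
By (ii), $\phi_i\not\equiv0$. Lemma \ref{lemres}(ii) now gives $\phi_i>0$, which is (i).

\medskip
\noindent{\bf Step 3}: Shape of the solution. A one-dimensional function that is strictly increasing in some direction is monotone along every line. But \eqref{order} and \eqref{trap} show that $u_i(x,0)<1$, and that $u_i(x,0)\to1$ both as $x\to+\infty$ and as $x\to-\infty$. This proves (iii).

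On a level set of $u_i$, the same bounds give $y+|x|\le C$ and $Z\ge-C$, with $C$ depending on the level. The first inequality bounds $\omega(y)$. The second and \eqref{Zbound} then bound $y+|x|$ from below. So the level set lies within a bounded distance of $\{y=-|x|\}$.

It remains to apply Lemma \ref{lemscale} and to return to the original coordinates. This only multiplies each $H_i$ by a positive constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $m=1$ this is the theorem of \cite{gg}. For $m\ge2$, take $H_1,H_2$ and $(u_1,u_2)$ from Theorem \ref{thmV} and define
$$ \tilde H_1(v)=H_1\Big(v_1,\frac1{m-1}\sum_{k=2}^mv_k\Big),\qquad \tilde H_l(v)=H_2(v_1,v_l)+\sum_{k=2}^m(v_k-v_l)\quad\text{for}\ \ 2\le l\le m. $$
This system is cooperative, and $(u_1,u_2,\cdots,u_2)$ is a monotone solution that is not one-dimensional.
\end{proof}

\section{Nearly symmetric systems}\label{secS}

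To prove Theorem \ref{thmS} we reverse the usual order: we write down the solution first and then recover the nonlinearity. The quotient equation \eqref{quot} of \cite{fg}, or its nonlocal form from \cite{fgui}, becomes a linear system for the unknown entries $\partial_jH_i$. The next lemma gives a condition under which this system has a positive, nearly symmetric solution.

For $\lambda>1$, let $\mathcal K$ be the open convex cone of arrays $(c_{ij})_{i\ne j}$, $1\le i,j\le m$, with $0<c_{ij}<\lambda c_{ji}$ for all $i\neq j$. For $\sigma\in\RR^m$ define
$$ (\mathcal R_\sigma c)_i=\sum_{j\ne i}c_{ij}(\sigma_i-\sigma_j). $$

\begin{lemma}\label{lemcone}
Let $\sigma,D\in\RR^m$, let $0<\delta<1$ and let $k\ge1$ be an integer. Put $I_\pm=\{i:\pm\sigma_i\ge1-\delta\}$. Suppose that $\sigma$ takes at least $k$ distinct values on each of $I_+$ and $I_-$, that $\pm D_i\ge\delta$ for $i\in I_\pm$, and that
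$$ m\lambda^{-k}\max_i|D_i|<\delta. $$
Then $\mathcal R_\sigma$ is surjective and $D\in\mathcal R_\sigma(\mathcal K)$.
\end{lemma}

\begin{proof}
For each $i$ there is $j$ with $\sigma_j\ne\sigma_i$, and $c_{ij}$ appears only in the $i$-th component of $\mathcal R_\sigma c$. So $\mathcal R_\sigma$ is surjective, and $\mathcal R_\sigma(\mathcal K)$ is an open convex cone. If it does not contain $D$, there is $\zeta\in\RR^m$ with $\max_i|\zeta_i|=1$ such that
$$ \zeta\cdot D\le0\le\zeta\cdot\mathcal R_\sigma c\quad\text{for all}\ \ c\in\overline{\mathcal K}. $$
Take for $c$ the array whose only nonzero entries are $(c_{ij},c_{ji})=(1,\lambda)$ or $(\lambda,1)$. We obtain
$$ \zeta_i\ge\lambda\zeta_j\quad\text{and}\quad\lambda\zeta_i\ge\zeta_j\qquad\text{whenever}\ \ \sigma_i>\sigma_j. $$
If $j\notin I_+$, there are at least $k$ distinct values of $\sigma$ above $\sigma_j$, and iterating the first inequality gives $\zeta_j\le\lambda^{-k}$. Likewise, the second inequality gives $\zeta_j\ge-\lambda^{-k}$ if $j\notin I_-$. Hence $\zeta_jD_j\ge\delta|\zeta_j|$ for every $j$ with $|\zeta_j|>\lambda^{-k}$. It follows that
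$$\zeta\cdot D\ge\delta-m\lambda^{-k}\max_i|D_i|>0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
After a linear change of variables that preserves the upward vertical direction, we may assume that $\mathbb A$ is the identity.

\medskip
\noindent{\bf Step 1}: The solution. We map the plane into the compact cylinder $\mathcal C=(\RR/2\pi\mathbb Z)\times[-1,1]$ by
$$ (\theta,T)=(x,\tanh(x+y)). $$
Smooth functions on $\mathcal C$ pull back to functions in $C_b^\infty$. The translation by $h=(h_1,h_2)$ corresponds to
$$ (\theta,T)\mapsto\Big(\theta+h_1,\ \frac{T+\tanh(h_1+h_2)}{1+T\tanh(h_1+h_2)}\Big), $$
which is a smooth action of $\RR^2$ on $\mathcal C$. Its generators are $\partial_y=\mathcal Y:=(1-T^2)\partial_T$ and $\partial_x=\partial_\theta+\mathcal Y$. Hence $L^\eps$ acts on $C^\infty(\mathcal C)$ and commutes with shifts in $\theta$. By Taylor's formula in $h$, for every $f\in C^\infty(\mathcal C)$,
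\begin{equation}\label{conv}
L^\eps f\to-(\partial_\theta^2+2\partial_\theta\mathcal Y+2\mathcal Y^2)f\quad\text{in}\ \ C^1(\mathcal C)\ \ \text{as}\ \ \eps\to0.
\end{equation}

Define
$$ \Phi=\sqrt{\sin^2\theta+(\cos\theta-3T\sin\theta)^4},\qquad v(\theta,T)=\int_0^T\Phi(\theta,T')\,dT', $$
and
$$ U=-\cos\theta+\eps v,\qquad F=L^\eps U,\qquad W=\partial_T(L^\eps v). $$
The function $\Phi$ is positive and smooth on $\mathcal C$, and $\partial_TU=\eps\Phi$. Since $L^\eps\cos\theta$ does not depend on $T$, we have $\partial_TF=\eps W$. For a function $f$ on $\mathcal C$ and $1\le i\le m$ we write
$$f_i(\theta,T)=f(\theta+2\pi i/m,T).$$
Our solution will be $u_i(x,y)=U_i(x,\tanh(x+y))$. It satisfies $\partial_yu_i=\eps(1-T^2)\Phi_i>0$. For small $\eps$ its limits as $y\to\pm\infty$ are nonconstant periodic functions of $x$. A one-dimensional function that is strictly increasing in $y$ has constant limits, so $u_i$ is not one-dimensional.

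We need $H$ with $H_i(U_1,\cdots,U_m)=F_i$ on $\mathcal C$. Its Jacobian $(M_{ij})$ along the solution has to satisfy
\begin{equation}\label{jac}
\sum_{j=1}^mM_{ij}\,\partial_\theta U_j=\partial_\theta F_i,\qquad\sum_{j=1}^mM_{ij}\Phi_j=W_i.
\end{equation}
The second equation determines $M_{ii}$ from the off-diagonal entries. After eliminating $M_{ii}$, the first becomes
\begin{equation}\label{lin}
\sum_{j\ne i}c_{ij}(\sigma_i-\sigma_j)=D_i,
\end{equation}
where
$$ c_{ij}=M_{ij}\Phi_i\Phi_j,\qquad\sigma=\frac{\partial_\theta U}{\Phi},\qquad D=W\partial_\theta U-\Phi\,\partial_\theta F. $$
Observe that $c\in\mathcal K$ exactly when $0<M_{ij}<\lambda M_{ji}$ for all $i\ne j$.

\medskip
\noindent{\bf Step 2}: The limit $\eps\to0$. By \eqref{conv}, the functions $\sigma,D,W$ converge uniformly on $\mathcal C$ to
$$ \sigma^0=\frac{\sin\theta}{\Phi},\qquad D^0=(W^0-\Phi)\sin\theta,\qquad W^0=-\left[\partial_\theta^2+2\partial_\theta(\mathcal Y-2T)+2(\mathcal Y-2T)^2\right]\Phi. $$
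For the last formula we used $\partial_T\mathcal Y=(\mathcal Y-2T)\partial_T$.

We have $|\sigma^0|\le1$, with equality exactly where $\cos\theta=3T\sin\theta$. At such a point $\sin^2\theta\ge\frac1{10}$, and $\Phi$ agrees with $|\sin\theta|$ together with its derivatives up to third order. The operator defining $W^0$ maps $\sin\theta$ to
$$ \sin\theta+4T\cos\theta-(12T^2-4)\sin\theta, $$
which equals $5\sin\theta$ at such a point. Hence
$$ W^0=5\Phi\quad\text{and}\quad D^0=4\sigma^0\sin^2\theta\qquad\text{where}\ \ \sigma^0=\pm1. $$
By compactness there is $\delta\in(0,1)$ such that $\pm D^0\ge\delta$ wherever $\pm\sigma^0\ge1-\delta$.

For each $T$, the function $\sigma^0(\cdot,T)$ attains both values $\pm1$. So each of the sets $\{\pm\sigma^0(\cdot,T)\ge1-\delta\}$ contains an arc whose length is bounded below independently of $T$. Moreover, $\sigma^0(\cdot,T)$ takes each value $t$ at most $8$ times. Indeed, $\sin^2\theta-t^2\Phi^2$ is a trigonometric polynomial of degree at most $4$, and it is not identically zero because $|\sigma^0(\cdot,T)|$ is not constant.

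Consequently, for large $m$, the vectors $(\sigma_i^0)$ and $(D_i^0)$ satisfy the first two hypotheses of Lemma \ref{lemcone} at every point of $\mathcal C$, with $k\ge cm$ for an absolute constant $c>0$. The third hypothesis also holds for large $m$, since $m\lambda^{-cm}\to0$. We fix any such $m\ge3$. At every point of $\mathcal C$, the limit of \eqref{lin} then has a solution in $\mathcal K$.

\medskip
\noindent{\bf Step 3}: The Jacobian. Fix a point of $\mathcal C$ and such a solution $c^0\in\mathcal K$. Write $\mathcal R=\mathcal R_{(\sigma_i)}$ and $\mathbf D=(D_i)$. Near this point and for all small $\eps$, the map $\mathcal R$ is surjective, and
$$ c=c^0+\mathcal R^*(\mathcal R\mathcal R^*)^{-1}(\mathbf D-\mathcal Rc^0) $$
is a smooth solution of \eqref{lin} with values in $\mathcal K$. Finitely many such neighbourhoods cover $\mathcal C$. Since \eqref{lin} is linear and $\mathcal K$ is convex, a partition of unity gives a smooth solution $c:\mathcal C\to\mathcal K$ for every small $\eps$. We thus obtain a smooth matrix $M=(M_{ij})$ on $\mathcal C$ that satisfies \eqref{jac} and $0<M_{ij}<\lambda M_{ji}$ for $i\neq j$.

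\medskip
\noindent{\bf Step 4}: The nonlinearity. We claim that $\mathbf U=(U_i)_{i=1}^m:\mathcal C\to\RR^m$ is an embedding for small $\eps$. Since $m\ge3$,
$$ -\frac2m\sum_{j=1}^mU_je^{-2\pi\sqrt{-1}\,j/m}=e^{\sqrt{-1}\,\theta}+O(\eps)\ \ \text{in}\ C^1(\mathcal C),\qquad\frac1\eps\sum_{j=1}^mU_j=\sum_{j=1}^mv_j=:V. $$
Let $\Theta$ be the argument of the first expression. As $\partial_TV>0$, the map $(\theta,T)\mapsto(\theta,V)$ is an embedding of the compact manifold $\mathcal C$. The map $(\Theta,V)$ is $C^1$-close to it, and is therefore an embedding too. It is a smooth function of $\mathbf U$, which proves the claim.

Fix such an $\eps$. Extend $\mathbf U$, $\mathbf F=(F_i)$ and $M$ smoothly to a slightly longer open cylinder on which $\mathbf U$ is still an embedding. For $w\in\RR^m$ near $\mathbf U(\mathcal C)$, let $\Pi(w)$ be the point of this cylinder whose image is nearest to $w$, and set
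$$ H(w)=\mathbf F(\Pi(w))+M(\Pi(w))\left[w-\mathbf U(\Pi(w))\right]. $$
We extend $H$ to $\RR^m$ with a cutoff function equal to one near $\mathbf U(\mathcal C)$. Then $H(\mathbf U)=\mathbf F$ on $\mathcal C$, which says that $L^\eps u_i=H_i(u)$. On $\mathbf U(\mathcal C)$, the differential of $H$ agrees with $M$ on normal vectors by construction, and on tangent vectors by \eqref{jac}. So \eqref{near} holds on the compact set $\mathbf U(\mathcal C)$, which is the closure of $u(\RR^2)$, and hence in a neighbourhood of it. Lemma \ref{lemscale} finishes the proof.
\end{proof}

We close by recording what the two theorems leave open. The system of Theorem \ref{thmV} is cooperative everywhere, but its coupling vanishes at one limit state. The system of Theorem \ref{thmS} is strictly cooperative only near the range of the solution, and its size depends on $\lambda$. We do not decide Question B for systems with $\partial_jH_i>0$ on all of $\RR^m$. Both proofs also use the finite range of the kernel, and they do not cover the fractional Laplacian.

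\end{document}
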